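# On the convergence of the method of increments for strongly correlated solids with Coulomb interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the incremental expansion of the ground-state energy converges geometrically, uniformly in the size and shape of the sample, for a class of three-dimensional insulators with unscreened Coulomb interaction. The same holds for local matrix elements of the cumulant wave operator and for local expectation values. Correlations within a center may be arbitrarily strong. The centers must be weakly coupled and the Hamiltonian particle-hole symmetric, as in Pariser–Parr–Pople crystals of alternant molecules.

## I. Introduction

The method of increments expresses the correlation energy of a solid through calculations in which a few centers are correlated while all others are frozen [1,2]. Kladko and Fulde derived it from a scattering formalism [3]. Fulde, Stoll and Kladko extended the derivation to strong correlations and obtained incremental series for the cumulant wave operator and the energy [4]. For a finite system these series are identities. Their use for solids requires that the high orders be small independently of the number of centers, and Ref. [4] gives no estimate of this kind.

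Later mathematical work has addressed related questions. The combinatorics of fragment expansions is treated in [5]. Thomas, Chen and Ortner proved exponential convergence of body-ordered approximations for tight-binding models, but their approximations differ from the incremental series [6]. For interacting systems there are convergent expansions about product ground states [7–9], from which the short-range case can be extracted. Results on long-range forces assume absolutely summable tails [10,11], and Lapa and Levin single out the Coulomb interaction as an open case [10]. The obstacle remains when all centers are neutral on average, because fluctuating dipoles interact as $r^{-3}$, which is not summable in three dimensions. Even the classical dipole gas has been controlled by renormalization-group analysis [12].

Here we bound the sum of all $n$-center increments by $N\lambda^n$, where $N$ is the number of centers and $\lambda<1$. The bound allows electron transfer and the untruncated $1/r$ interaction between centers. To our knowledge it is the first convergence theorem for the method with Coulomb forces.

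The space-time polymers we use come from [7–9], the representation of neutral charge clusters by cosines from the theory of Coulomb gases [13], and the removal of one node at a time from Dobrushin [14]. Confining a logarithmic derivative to a half-plane is familiar from stable polynomials [15]. The new step is to run Dobrushin's induction on the variance of the electric field, as a function of a complex inverse covariance. No sum of absolute values of the interaction then occurs.

Section II states and proves the theorem. Section III applies it to molecular crystals and shows that the symmetry assumption cannot simply be omitted. Conclusions are drawn in Section IV.

## II. Formalism

### The Hamiltonian and its increments

The orbitals are grouped into $N$ centers $I$, each consisting of one or more sites $x$. Let $q_x$ be the electron number on $x$ minus the core charge, and let $Q_I=\sum_{x\in I}q_x$. We consider

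$$H=\sum_I h_I+\sum_Y V_Y+\frac12\sum_{x,y}v_{xy}q_xq_y .\tag{1}$$

The $h_I$ contain the strong interactions, and the $V_Y$ contain hopping, exchange and other short-range terms. The frozen reference state is a normalized product $\chi=\prod_I\chi_I$, for example a self-consistent field (SCF) determinant of localized orbitals. We make four assumptions.

**(a) Centers.** The Fock space of a center has dimension at most $d$. The Hermitian operator $h_I$ conserves $Q_I$, and $\|h_I\|\le M$. It has a nondegenerate ground state $\Phi_I$ of energy $0$ and a gap of at least $1$, which fixes the energy unit. Both $\Phi_I$ and $\chi_I$ are neutral, with an even number of electrons, and $|\langle\Phi_I|\chi_I\rangle|\ge1/M$.

**(b) Couplings.** Each $V_Y$ is Hermitian, conserves the electron number, and acts on a set $Y$ of at most $k$ centers. Two centers are *adjacent* if they lie in a common $Y$. Each center lies in at most $D$ of the sets and has at most $D$ adjacent centers. We put $V=\max_Y\|V_Y\|$.

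**(c) Coulomb interaction.** The real matrix $v$ is positive semidefinite. Fix a site $x_I$ in each center. There are $K,\kappa>0$ such that, for every real vector $g$ and $\psi=v^{1/2}g$,

$$\sum_{(I,J)\text{ adjacent}}(\psi_{x_I}-\psi_{x_J})^2\le K|g|^2,\qquad \sum_I\sum_{x\in I}(\psi_x-\psi_{x_I})^2\le\kappa|g|^2 .\tag{2}$$

Section III verifies this for the $1/r$ interaction.

**(d) Symmetry.** A product $\Theta=\prod_I\Theta_I$ of even one-center unitaries commutes with every $h_I$ and $V_Y$ and satisfies $\Theta q_x\Theta^{-1}=-q_x$. Each $\chi_I$ is an eigenvector of $\Theta_I$.

In particular, $|q_x|$, $|Q_I|$ and the number of sites of a center are at most $d$.

Let $\mathcal F_I$ freeze center $I$, that is, take the partial expectation of an even operator in $\chi_I$. It does not increase norms, and it preserves number conservation and $\Theta$-invariance. For a set $X$ of centers define

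$$H_X=\prod_{I\notin X}\mathcal F_I\,H .$$

This is the active-space prescription of Sec. III of [4]. Let $E_X$ be the lowest eigenvalue of $H_X$, and let $\Psi_X$ be the projection of $\chi$ onto the corresponding eigenspace. The increments of a set function $f$ are

$$\Delta_Xf=\sum_{X'\subset X}(-1)^{|X\setminus X'|}f(X').$$

The energy increments $\epsilon_X=\Delta_XE$ are the $\epsilon_I,\epsilon_{IJ},\dots$ of [4]. They sum to the exact ground-state energy $E_0$, and $\epsilon_\emptyset=\langle\chi|H|\chi\rangle$.

Let $O$ be a number-conserving, $\Theta$-invariant operator on one of the sets $Y$; the corresponding $V_Y$ may vanish. We write $o(X)$ for either of

$$(O^\dagger|\Omega_X)=\frac{\langle\chi|O|\Psi_X\rangle}{\langle\chi|\Psi_X\rangle},\qquad \frac{\langle\Psi_X|O|\Psi_X\rangle}{\langle\Psi_X|\Psi_X\rangle}.\tag{3}$$

The first is a matrix element of the cumulant wave operator of the fragment.

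**Theorem.** *There is $c_0>0$, depending only on $d,k,D,M,K$, with the following property. Let $0<\lambda<1$, $V\le c_0\lambda^k$ and $\kappa\le c_0\lambda^2$. Then $\Psi_X\ne0$ for all $X$, and for every $N$ and every $n\ge2$,*

$$\Big|\sum_{|X|=n}\epsilon_X\Big|\le N\lambda^n,\qquad \Big|\sum_{|X|=n}\Delta_Xo\Big|\le\frac{3\|O\|}{c_0}\lambda^{n-k}.\tag{4}$$

*Consequently, for $n\ge1$,*

$$\frac1N\Big|E_0-\sum_{|X|\le n}\epsilon_X\Big|\le\frac{\lambda^{n+1}}{1-\lambda}.\tag{5}$$

The inter-center Coulomb constant $K$ need not be small, and $\chi_I$ need not be close to $\Phi_I$.

### Reduction to a problem of analyticity

Put $R=1+2/\lambda$, and let $1_X$ be the indicator vector of $X$.

**Lemma 1.** *Let $f(z)$ be holomorphic near the polydisc $|z_I|\le R$, with $|f|\le F$ on it. The increments of $X\mapsto f(1_X)$ satisfy $|\sum_{|X|=n}\Delta_Xf|\le F\lambda^n$.*

*Proof.* The polynomial $\sum_Xp^{|X|}\Delta_Xf$ arises by applying the functional $\varphi\mapsto(1-p)\varphi(0)+p\varphi(1)$ in each variable. On the circle $|z|=R$, the density

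$$1+2\,\mathrm{Re}\frac{p}{z-1}$$

has mean $1$ and gives every $z^j$, $j\ge1$, the mean $p$. It therefore represents this functional. It is nonnegative when $|p|\le(R-1)/2=1/\lambda$. For these complex $p$ the polynomial is an average of $f$ with respect to a probability measure, so its modulus is at most $F$. Cauchy's estimate in $p$ proves the claim. ∎

We now interpolate between frozen and active centers. Set

$$V_Y(z)=\prod_{I\in Y}\big[z_I+(1-z_I)\mathcal F_I\big]V_Y,$$

and define $O(z)$ likewise. On the polydisc, $\|V_Y(z)\|\le(1+2R)^kV$. Define commuting charges $q(z)$ by requiring, for all $\psi$,

$$\psi\cdot q(z)=\sum_I\Big[\psi_{x_I}Q_I+z_I\sum_{x\in I}(\psi_x-\psi_{x_I})q_x\Big].\tag{6}$$

Only the dipolar part is scaled, so charge neutrality is preserved. Let $H(z)$ be (1) with $V_Y(z)$ and $q(z)$.

At $z=1_X$ the charges $Q_I$ with $I\notin X$ are conserved. By (d), $\mathcal F_Iq_x=0$ for $x\in I$. On the subspace where these charges vanish, we therefore have

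$$H(1_X)=H_X+\sum_{I\notin X}(h_I-a_I),\qquad a_I=\mathcal F_I\Big(h_I+\tfrac12\sum_{x,y\in I}v_{xy}q_xq_y\Big).\tag{7}$$

The constants $a_I$ do not affect increments of order two or higher. It remains to control $H(z)$ for complex $z$.

### Polymers in a Gaussian field

Let $\mathcal C$ be a finite set of nodes and $g$ a real vector of finite dimension. Attach a real positive semidefinite matrix $B_c$ to each node, and write $B_\Lambda=\sum_{c\in\Lambda}B_c$.

A complex vector $\ell=a+ib$ has *type $(r,\rho)$ relative to $B$* if $r,\rho\ge1$, $aa^T\le r^2B$ and $bb^T\le\rho^2B$. Its cost is

$$\omega=C_0r^{11}e^{C_0\rho^2},$$

where $C_0$ is an absolute constant fixed in Lemma 2. Each nonempty $\Gamma\subset\mathcal C$ carries an activity

$$w_\Gamma(g)=\int\cos(\ell\cdot g)\,d\mu_\Gamma(\ell),\qquad\|w_\Gamma\|=\int\omega\,|d\mu_\Gamma|.$$

Here $\mu_\Gamma$ is a compactly supported complex measure, and types are taken relative to $B_\Gamma$.

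Let $\Xi_\Lambda(g)$ be the sum of $\prod w_\Gamma(g)$ over all families of disjoint subsets of $\Lambda$. For complex symmetric matrices $A$ in the domain $\mathcal D_\Lambda=\{\mathrm{Re}\,A>B_\Lambda\}$, define

$$Z_\Lambda(A)=\int e^{-g\cdot Ag}\,\Xi_\Lambda(g)\,dg,\qquad G_\Lambda(A)=\langle(u\cdot g)^2\rangle_\Lambda .$$

The brackets denote the average with this complex weight, and $u\neq0$ is any real vector. Call $\Lambda$ *regular* if, throughout $\mathcal D_\Lambda$ and for all $u$,

$$|Z_\Lambda|\ge2^{-|\Lambda|}|Z_\emptyset|,\qquad\mathrm{Re}\,G_\Lambda>0 .$$

The empty set is regular, because $G_\emptyset=\frac12u\cdot A^{-1}u$.

**Lemma 2.** *Let $\Lambda$ be regular, let $B'\ge0$, and suppose that $\mathrm{Re}\,A>B_\Lambda+B'$. If $\ell$ has type $(r,\rho)$ relative to $B'$, then*

$$|\langle\cos\ell\cdot g\rangle_\Lambda|\le\omega,\qquad \big|\big\langle[(u\cdot g)^2-G_\Lambda]\cos\ell\cdot g\big\rangle_\Lambda\big|\le\omega\,\mathrm{Re}\,G_\Lambda .\tag{8}$$

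*Proof.* We write the cosine as a superposition of Gaussians and estimate their effect one direction at a time.

*Step 1.* For every complex $\vartheta$ there is a measure $\sigma$ on the line $\mathrm{Re}\,s=-\frac12$ such that, for real $x$,

$$\cos\vartheta x=\int e^{-sx^2}d\sigma(s),\qquad\int(1+|s|)^3|d\sigma|\le C(1+|\vartheta|)^{10}e^{(\mathrm{Im}\,\vartheta)^2}.\tag{9}$$

To see this, put $y_0=(1+|\vartheta|)^{-2}$ and $y_+=\max(y,0)$. If $y\ge-y_0$ and $|y'-y|\le y_0$, one square root of $y'$ lies within $\sqrt{2y_0}$ of $\sqrt{y_+}$. Cauchy's estimate thus bounds the $j$th derivative of the entire function $\cos(\vartheta\sqrt y)$ by $C_jy_0^{-j}e^{|\mathrm{Im}\,\vartheta|\sqrt{y_+}}$.

Multiply this function by $e^{-y/2}$ and by a smooth cutoff rising from $0$ at $-y_0$ to $1$ at $0$. The product and its first five derivatives have $L^1$ norm at most $Cy_0^{-5}e^{(\mathrm{Im}\,\vartheta)^2}$. Fourier inversion at $y=x^2$ gives (9).

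*Step 2.* Put $u_1=a/4r$, $u_2=b/4\rho$, $u_{3,4}=u_1\pm u_2$ and $x_j=u_j\cdot g$. Then $\sum_ju_ju_j^T\le B'$, and

$$\cos\ell\cdot g=\cos(4rx_1)\cos(4i\rho x_2)-4ir\rho\,(x_3^2-x_4^2)\int_0^1\!\!\int_0^1\cos(4rtx_1)\cos(4i\rho t'x_2)\,dt\,dt'.$$

Use (9) for the cosines, and use $x^2=-(2\pi i)^{-1}\oint_{|s|=1/2}e^{-sx^2}s^{-2}ds$ for the squares. This yields a measure supported where all $\mathrm{Re}\,s_j\ge-\frac12$, with

$$\cos\ell\cdot g=\int e^{-\sum_js_jx_j^2}d\sigma(s),\qquad\int\prod_j(1+|s_j|)^3|d\sigma|\le Cr^{11}\rho^{11}e^{16\rho^2}.\tag{10}$$

The matrix $A(s)=A+\sum_js_ju_ju_j^T$ belongs to $\mathcal D_\Lambda$ whenever all $\mathrm{Re}\,s_j>-1$.

*Step 3.* Vary one variable $s=s_j$, with $u_j\ne0$, and keep the others fixed. The function $f(s)=Z_\Lambda(A(s))$ has the form $\int e^{-sx^2}\phi(x)\,dx$, with $\phi$ bounded and continuous. Hence, as $s\to+\infty$,

$$s^{1/2}f(s)\to\sqrt\pi\,\phi(0),\qquad-s^{3/2}f'(s)\to\tfrac12\sqrt\pi\,\phi(0).$$

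Regularity gives $|f(s)|\ge2^{-|\Lambda|}|Z_\emptyset(A(s))|\ge\text{const}\cdot s^{-1/2}$ for large $s$. Therefore $\phi(0)\ne0$ and $-sf'/f\to\frac12$.

Moreover, $-f'/f$ is $G_\Lambda$ for the vector $u_j$, so it has positive real part on $\mathrm{Re}\,s>-1$. By Nevanlinna's theorem [16], a holomorphic function with these two properties has the form

$$-\frac{f'(s)}{f(s)}=\int\frac{d\mu(t)}{1+s+it},\qquad\mu\ge0,\quad\mu(\mathbb R)=\tfrac12 .$$

Integration gives, for $\mathrm{Re}\,s\ge-\frac12$,

$$\log\Big|\frac{f(s)}{f(0)}\Big|=\int\log\frac{|1+it|}{|1+s+it|}\,d\mu(t)\le\tfrac12\log(1+2|s|).\tag{11}$$

For any $u$, the function $G(s)=G_\Lambda(A(s))$ also has positive real part. Apply the Borel–Carathéodory inequality in the disc variable $\zeta=s/(s+2)$. For $\mathrm{Re}\,s\ge-\frac12$ it gives

$$|G(s)-G(0)|\le\frac{2|\zeta|}{1-|\zeta|}\mathrm{Re}\,G(0)\le2|s|(1+|s|)\,\mathrm{Re}\,G(0).\tag{12}$$

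*Step 4.* Applying (11) and (12) successively to the four variables, we obtain

$$\Big|\frac{Z_\Lambda(A(s))}{Z_\Lambda(A)}\Big|\le\prod_j(1+2|s_j|)^{1/2},\qquad|G_\Lambda(A(s))-G_\Lambda(A)|\le\mathrm{Re}\,G_\Lambda(A)\prod_j2(1+|s_j|)^2 .$$

By (10), the first average in (8) is the $\sigma$-integral of the ratio $Z_\Lambda(A(s))/Z_\Lambda(A)$. The second is the integral of this ratio times $G_\Lambda(A(s))-G_\Lambda(A)$. The integrations can be exchanged because $\mathrm{Re}\,A>B'$. Thus (8) holds for a sufficiently large absolute $C_0$. ∎

**Lemma 3.** *Suppose that*

$$\sum_{\Gamma\ni c}4^{|\Gamma|}\|w_\Gamma\|\le\tfrac12\quad\text{for every }c.\tag{13}$$

*Then every $\Lambda$ is regular. For $c\in\Lambda$ and $\Lambda'=\Lambda\setminus\{c\}$, the following hold on $\mathcal D_\Lambda$:*

$$\Big|\frac{Z_\Lambda}{Z_{\Lambda'}}-1\Big|\le\frac12,\qquad|G_\Lambda-G_{\Lambda'}|\le\frac12\mathrm{Re}\,G_{\Lambda'} .\tag{14}$$

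*Proof.* We use induction on $|\Lambda|$. Inequalities (14) and regularity of $\Lambda'$ imply regularity of $\Lambda$, so only (14) needs proof. Start from

$$\Xi_\Lambda=\Xi_{\Lambda'}+\sum_{c\in\Gamma\subset\Lambda}w_\Gamma\,\Xi_{\Lambda\setminus\Gamma}.$$

Removing the other nodes of $\Gamma$ from $\Lambda'$ one at a time, the induction hypothesis gives

$$\Big|\frac{Z_{\Lambda\setminus\Gamma}}{Z_{\Lambda'}}\Big|\le2^{|\Gamma|-1},\qquad\mathrm{Re}\,G_{\Lambda\setminus\Gamma}+|G_{\Lambda\setminus\Gamma}-G_{\Lambda'}|\le2^{|\Gamma|}\,\mathrm{Re}\,G_{\Lambda'} .$$

On $\mathcal D_\Lambda$ we have $\mathrm{Re}\,A>B_{\Lambda\setminus\Gamma}+B_\Gamma$. Lemma 2 therefore applies to $\Lambda\setminus\Gamma$ with $B'=B_\Gamma$. It follows that

$$\Big|\frac{Z_\Lambda}{Z_{\Lambda'}}-1\Big|\le\sum_\Gamma2^{|\Gamma|-1}\|w_\Gamma\|\le\frac18 .$$

Similarly,

$$\frac{Z_\Lambda}{Z_{\Lambda'}}(G_\Lambda-G_{\Lambda'})=\sum_\Gamma\frac{Z_{\Lambda\setminus\Gamma}}{Z_{\Lambda'}}\big\langle[(u\cdot g)^2-G_{\Lambda'}]w_\Gamma\big\rangle_{\Lambda\setminus\Gamma}.$$

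The modulus of the right side is at most $\frac12\sum_\Gamma4^{|\Gamma|}\|w_\Gamma\|\,\mathrm{Re}\,G_{\Lambda'}\le\frac14\mathrm{Re}\,G_{\Lambda'}$. Since $\frac87\cdot\frac14<\frac12$, the induction is complete. ∎

### Polymer representation of the solid

Divide the imaginary time $\beta=T\tau$ into $T\ge3$ slabs of length $\tau\ge1$. Divide each slab into $m$ steps of length $\delta=\tau/m$. Let $g=(g_t)$ be a standard Gaussian vector with one component per site and time step. Put $\psi_t=v^{1/2}g_t$ and

$$S_t=\prod_Y\big(1-\delta V_Y(z)\big)\,e^{-\delta\sum_Ih_I}\,e^{i\sqrt\delta\,\psi_t\cdot q(z)} .$$

The Gaussian average of $S_t$ is $1-\delta H(z)+O(\delta^2)$. With $\hat\chi_I=\chi_I/\langle\Phi_I|\chi_I\rangle$, define

$$\mathcal Z(z,\xi)=\mathbb E\,\langle\hat\chi|\prod_tS_t|\hat\chi\rangle,$$

where a factor $1-\xi O(z)$ is inserted at the end of one chosen slab. As $m\to\infty$, $\mathcal Z(z,0)$ tends to $\langle\hat\chi|e^{-\beta H(z)}|\hat\chi\rangle$. All estimates below are uniform in $m$ and in $|z_I|\le R$.

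*Polymers.* A *cell* $(I,\nu)$ is center $I$ during slab $\nu$. It touches the two *nodes* $(I,\nu-1)$ and $(I,\nu)$, so there are $N(T+1)$ nodes.

Expand the product in the insertions $-\delta V_Y(z)$ and $-\xi O(z)$. A cell is *hit* if an insertion acts on it. For a cell that is not hit, split its evolution operator as $U=P_I+(U-P_I)$, where $P_I=|\Phi_I\rangle\langle\Phi_I|$. Hit cells and cells carrying $U-P_I$ are called *active*.

Link two active cells if they share a node or an insertion. A connected component $\gamma$, together with its insertions, is a polymer. Its support $\Gamma$ is the set of nodes it touches, so $|\Gamma|\le2|\gamma|$. Polymers can occur together exactly when their supports are disjoint. The weight of a polymer is the matrix element in which all other cells carry $P_I$.

*Factorization.* The weight of a configuration is the product of its polymer weights, including fermionic signs. To verify this, take two copies of the system. Put one polymer in the first copy and the remaining polymers in the second. All operators are even, so the doubled matrix element is the product of the two weights.

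In each cell of the chosen polymer, conjugate by the unitary that exchanges the two copies of the center. Exchanges in consecutive cells cancel. Every other exchange meets $\Phi_I\otimes\Phi_I$ or $\hat\chi_I\otimes\hat\chi_I$, which it leaves fixed. The matrix element is thus unchanged. The second copy now carries the whole configuration, while the first carries only projectors and contributes $1$. Induction on the number of polymers proves the assertion.

Let $w_\Gamma(g)$ be the sum of the weights of all polymers with support $\Gamma$. Then

$$\mathcal Z(z,\xi)=Z_{\mathcal C}(\tfrac12)/Z_\emptyset(\tfrac12),\tag{15}$$

where $\frac12$ stands for half the identity matrix. We next verify (13).

*Coefficients.* In a cell that is not hit, $Q_I$ is conserved, and $U=e^{i\varphi Q_I}U'(1)$. Here $\varphi=\sqrt\delta\sum_t\psi_{t,x_I}$, and $U'(\zeta)$ is the evolution with only the dipolar term of (6), multiplied by $\zeta$. For $R'\ge3$,

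$$U-P_I=e^{i\varphi Q_I}\Big[e^{-\tau h_I}-P_I+\frac1{2\pi i}\oint_{|\zeta|=R'}\frac{U'(\zeta)\,d\zeta}{\zeta(\zeta-1)}\Big].\tag{16}$$

Insert (16) and expand in the occupation-number basis of the active centers. All charges are diagonal in this basis, so a polymer weight becomes a superposition of functions $e^{i\ell\cdot g}$. By (d) the weight is even in $g$. We may therefore replace each exponential by $\cos\ell\cdot g$.

The total variation of the coefficients is bounded by a product of maximal absolute column sums, which are unaffected by fermionic signs. The column sum of an operator on $j$ centers is at most $d^j$ times its norm. That of $e^{-\delta h_I}$ is at most $e^{\delta dM}$. The two ends of a run of active cells together cost at most $dM^2$. We obtain these factors:

- $\eta=dM^2\,[\,de^{-\tau}+e^{\tau dM}/(R'-1)]$ for an active cell that is not hit;
- $\eta'=dM^2e^{\tau dM}\ge\eta$ for a hit cell;
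- $\delta d^k(1+2R)^kV$ for an insertion of $V_Y$;
- $d^k(1+2R)^k|\xi|\,\|O\|$ for an insertion of $O$.

*Types.* Set $B_{(I,0)}=0$. For $\nu\ge1$, define $B_{(I,\nu)}$ by the quadratic form

$$\sum_{t\in\text{slab }\nu}\Big[\frac1{8\kappa}\sum_{x\in I}(\psi_{t,x}-\psi_{t,x_I})^2+\frac1{48K}\sum_J\frac{(\psi_{t,x_I}-\psi_{t,x_J})^2}{(2D)^{\mathrm{dist}(I,J)}}\Big].\tag{17}$$

Distances refer to the adjacency graph. To bound the sum over $I$, write each difference in the second term as a sum along a shortest path and use the Cauchy–Schwarz inequality. A directed edge occurs at most $lD^{l-1}$ times in paths of length $l$, and $\sum_ll^2D^{l-1}(2D)^{-l}\le6$. Hence (2) gives $B_{\mathcal C}\le\frac14$. In particular, $A=\frac12$ lies in every $\mathcal D_\Lambda$.

Consider a polymer with $j$ insertions. According to (6), write $\ell=\ell'+\ell''$, where the real vector $\ell'$ comes from the $Q_I$ and $\ell''$ from the dipoles. The Cauchy–Schwarz inequality gives, for real $g$,

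$$|\ell''\cdot g|^2\le8\kappa R^2R'^2d^3\tau\,|\gamma|\;g\cdot B_\Gamma g\le|\gamma|\;g\cdot B_\Gamma g,\tag{18}$$

provided $8\kappa R^2R'^2d^3\tau\le1$.

If $j=0$, all $Q_I$ vanish and $\ell'=0$. In general the $Q_I$ vanish on inactive cells and sum to zero at every time. In each slab we can therefore subtract the potential of one active center from all the $\psi_{t,x_I}$. Any two centers of the polymer are within distance $j$, so

$$|\ell'\cdot g|^2\le48Kd^2\tau\,(2D)^j|\gamma|\;g\cdot B_\Gamma g .$$

Thus $\ell$ has type $(C_1^j|\gamma|^{1/2},|\gamma|^{1/2})$, with $C_1=(1+d\sqrt{48K\tau})\sqrt{2D}$. Its cost is at most $C_2^{|\gamma|}C_1^{11j}$, where $C_2$ is absolute. The cost in Lemma 2 is only polynomial in $r$, and this is what permits charge transfer over arbitrary distances.

*Summation.* Choose first $\tau$ and then $R'$ so that

$$16e^2(D+2)C_2\,\eta\le\tfrac15 .$$

Fix the cells of a polymer. At most $D|\gamma|$ pairs $(Y,\nu)$ can carry insertions. For a pair that does, the sum over its nonempty sets of insertions is bounded by

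$$(\eta'/\eta)^k\big[e^{\tau C_3V}(1+C_3|\xi|\,\|O\|)-1\big],\qquad C_3=C_1^{11}d^k(1+2R)^k .\tag{19}$$

The prefactor allows us to count every cell with the factor $\eta$.

Now $R\le3/\lambda$ and $1+2R\le7/\lambda$. We can therefore choose $c_0$, depending only on $d,k,D,M,K$, so that (18) holds and (19) is at most $1/D$ whenever

$$V\le c_0\lambda^k,\qquad|\xi|\,\|O\|\le c_0\lambda^k,\qquad\kappa\le c_0\lambda^2 .$$

The polymers on a fixed set of $l$ cells then have total norm at most $(1+1/D)^{Dl}(C_2\eta)^l\le(eC_2\eta)^l$. In a graph of degree at most $D+2$, at most $[e(D+2)]^l$ connected sets of size $l$ contain a given vertex. A node touches at most two cells, so

$$\sum_{\Gamma\ni c}4^{|\Gamma|}\|w_\Gamma\|\le2\sum_{l\ge1}\big[16e^2(D+2)C_2\eta\big]^l\le\tfrac12 .\tag{20}$$

Lemma 3 therefore applies.

### Proof of the theorem

*Identification of the ground state.* Take $z=1_X$ and $\xi=0$. Replace $\hat\chi$ at both ends by an arbitrary occupation-number basis vector, and call the result $\mathcal Z'$.

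Collect all polymers touching time $0$ or $\beta$ into one object $\gamma_0$. Let $\Gamma_0$ consist of their nodes and all $2N$ boundary nodes. The other polymers retain their weights, and the factorization argument still applies.

The weight of $\gamma_0$ is a superposition of functions $e^{i\ell\cdot g}$, with the same coefficient bounds and the same bound (18). Its charges need not be neutral, but $|\ell'|^2\le C_N\beta$. Here $C_N$ denotes constants that may depend on the finite system but not on $\beta$ or $m$. Since $\Xi_{\mathcal C\setminus\Gamma_0}$ is even, the exponentials can again be replaced by cosines.

Apply Lemma 2 with $B'=B_{\Gamma_0}+\frac18$, which is allowed because $B_{\mathcal C}+\frac18<\frac12$. The cost is at most $C_N\beta^6C_2^{|\gamma_0|}$. By (14), $|Z_{\mathcal C\setminus\Gamma_0}|\le2^{|\Gamma_0|}|Z_{\mathcal C}|$. The sum over $\gamma_0$ is bounded by a product over the $2N$ boundary nodes of one plus the series in (20). Hence $|\mathcal Z'|\le C_N\beta^6|\mathcal Z|$.

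Letting $m\to\infty$ and summing over the basis gives

$$\mathrm{Tr}\,e^{-\beta H(1_X)}\le C_N\beta^6\langle\hat\chi|e^{-\beta H(1_X)}|\hat\chi\rangle .$$

By (7), the left side is at least $\exp[-\beta(E_X-\sum_{I\notin X}a_I)]$. If $\Psi_X$ vanished, the right side would be exponentially smaller as $\beta\to\infty$. Therefore $\Psi_X\ne0$, and

$$-\lim_{\beta\to\infty}\beta^{-1}\log\langle\hat\chi|e^{-\beta H(1_X)}|\hat\chi\rangle=E_X-\sum_{I\notin X}a_I .\tag{21}$$

*Energy.* By (14) and (15), $\mathcal Z(z,0)$ is a product of $N(T+1)$ holomorphic factors, each within $\frac12$ of $1$. Adding their principal logarithms defines a holomorphic function $f=-\beta^{-1}\log\mathcal Z$ with

$$|f|\le\frac{N(T+1)\log2}{T\tau}\le N .$$

Apply Lemma 1 and take real parts. Then let $m\to\infty$, followed by $T\to\infty$. Equation (21) gives the first inequality in (4), and summation over the orders gives (5).

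*Wave operator and expectation values.* Every polymer that depends on $\xi$ contains one fixed node $c$ at the insertion of $O$. Thus $Z_{\mathcal C\setminus\{c\}}$ is independent of $\xi$, and (14) gives

$$|\mathcal Z(z,\xi)/\mathcal Z(z,0)|\le3\qquad\text{for }|\xi|\,\|O\|\le c_0\lambda^k .$$

This ratio has the form $1-\xi f(z)$. Cauchy's estimate yields $|f|\le3\|O\|/(c_0\lambda^k)$.

At $z=1_X$, the factors from frozen centers cancel by (7). In the two limits, $f(1_X)$ tends to the first quantity in (3) if $O$ is inserted at time $\beta$. It tends to the second if $T$ is even and $O$ is inserted at $\beta/2$. Lemma 1 proves the remaining inequality in (4). ∎

## III. Applications

### The Coulomb interaction

Let the sites have positions $\mathbf r_x\in\mathbb R^3$. Suppose that the sites $x_I$ are at least $L$ apart, that every site lies within $b\le L/4$ of its $x_I$, and that adjacent centers are at most a fixed multiple of $L$ apart. No periodicity is needed.

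Following Onsager [17], spread a unit charge uniformly over the ball of radius $L/4$ about each site. Let $\varrho$ be this density, centered at the origin, and let $v_{xy}$ be $e^2$ times the Coulomb integral of the two distributions. Then $v$ is positive semidefinite. By Newton's theorem,

$$v_{xy}=\frac{e^2}{|\mathbf r_x-\mathbf r_y|}$$

exactly for sites in different centers. Within a center, $v_{xy}\le24e^2/5L$.

By duality, (2) says that dipoles of strengths $p_{xy}$, placed on the indicated pairs of sites, have $q\cdot vq$ at most $K\sum p_{xy}^2$ or $\kappa\sum p_{xy}^2$, respectively. Their smeared charge density is $-\nabla\cdot\mathbf P$, where

$$\mathbf P(\mathbf r)=\sum p_{xy}(\mathbf r_x-\mathbf r_y)\int_0^1\varrho\big(\mathbf r-\mathbf r_y-s(\mathbf r_x-\mathbf r_y)\big)\,ds .$$

Fourier transformation gives $q\cdot vq\le4\pi e^2\int|\mathbf P|^2$. Each term of $\mathbf P$ has squared $L^2$ norm at most $48p_{xy}^2|\mathbf r_x-\mathbf r_y|^2/\pi L^3$. At most $d$ intra-center terms overlap at a point, and the overlap of inter-center terms is also bounded. Thus (c) holds for every sample with

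$$\kappa=\frac{192\,d\,e^2b^2}{L^3},\qquad K\le\frac{Ce^2}{L}.\tag{22}$$

If each center is a single site with several orbitals, the second sum in (2) vanishes. The theorem then permits a Coulomb interaction of any fixed strength, provided the couplings $V_Y$ are small enough.

### Crystals of alternant molecules

Consider the half-filled Pariser–Parr–Pople Hamiltonian, with equal site energies and real hopping only between two sublattices. The transformation $c_{x\sigma}\mapsto\pm c_{x\sigma}^\dagger$, with opposite signs on the sublattices, is its pairing symmetry [18]. It is implemented by a product of even one-site unitaries and reverses every $q_x$, as (d) requires.

Take the molecules as centers. Suppose that each has a nondegenerate neutral ground state in Fock space, not orthogonal to a symmetric closed-shell determinant $\chi_I$. Define $h_I$ by subtracting the intra-center part of $\frac12q\cdot vq$ and a constant from the molecular Hamiltonian. Equation (1) is then exactly the Hamiltonian of the crystal.

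The subtracted operator is $O(e^2/L)$. After rescaling the energy, (a) therefore holds with a fixed $M$ for large $L$. For pair couplings, the theorem gives (4) and (5) with

$$\lambda^2=c_0^{-1}\max\big(V,\;192\,d\,e^2b^2/L^3\big),$$

as soon as this number is below $1$. The intramolecular interaction is not restricted in strength.

A two-site bond illustrates this. Its Hamiltonian is

$$-t\sum_\sigma(c_{1\sigma}^\dagger c_{2\sigma}+\text{h.c.})+\tfrac12U(q_1^2+q_2^2)+U'q_1q_2,\qquad t>0,\quad U\ge U'\ge0 .$$

With $W=U-U'$, the lowest singlet has energy $\frac12(W-\sqrt{W^2+16t^2})$. This lies strictly below the other neutral states, whose energies are nonnegative, and below the charged states, whose energies are at least $U/2-t$. Its overlap with the doubly occupied bonding orbital is at least $1/\sqrt2$.

The bond-orbital reference used in [4] is therefore admissible at every finite $U/t$. This includes the Heitler–London regime, in which that reference is a poor approximation.

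### The infinite crystal

For a periodic crystal, consider cubes with the terms of (1) that lie inside them, and put

$$\mathcal E(p)=\sum_Xp^{|X|}\epsilon_X .$$

For $0\le p\le1$, this is the mean of $E_X$ when the centers are made active independently with probability $p$.

Each $\Psi_X$ is an eigenvector of $\Theta$, so $\langle q_x\rangle=0$. In a product of such states for disjoint cubes, the Coulomb energy between the cubes vanishes. The variational principle makes $\mathcal E(p)$ subadditive up to surface terms from the $V_Y$. Tiling large cubes by small ones then shows that $\mathcal E(p)/N$ converges for $0\le p\le1$.

By (4), these polynomials are locally uniformly bounded on $|p|<1/\lambda$. Vitali's theorem extends the convergence to this disc. Consequently, all the limits

$$e_n=\lim_{N\to\infty}\frac1N\sum_{|X|=n}\epsilon_X$$

exist, and the exact energy per center is $\sum_{n\ge0}e_n$, with $|e_n|\le\lambda^n$ for $n\ge2$.

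### The role of the symmetry

For $v=0$ the proof does not use (d). In general, (d) cannot be deleted from the theorem, as the following example with a model kernel shows.

Take two-site centers $I=0,\dots,n$, with $n\ge9$ and $V=0$. Let $p_I$ be the charge on the site other than $x_I$, and let the long-range energy be

$$\frac1{\sqrt n}\Big(p_0-\frac1{\sqrt n}\sum_{I\ge1}p_I\Big)^2 .$$

Condition (c) holds with $\kappa=4/\sqrt n$. Choose all $h_I$ diagonal in the occupation basis.

- For $I\ge1$, one neutral configuration with $p_I=1$ has energy $0$, and all others have energy $3$. The state $\chi_I$ is an equal superposition of this configuration and a neutral one with $p_I=-1$.
- For $I=0$, the state $\chi_0=\Phi_0$ is a configuration with zero charges. One neutral configuration with $p_0=1$ has energy $2-2/n-1/\sqrt n$, and all others have energy $3$.

Changing one $p_I$ with $I\ge1$ changes the long-range energy by at most $8/\sqrt n<3$. Hence every active outer center has $p_I=1$. If $j$ of them are active, switching the central one to $p_0=1$ gains the energy $2(j-n+1)/n$. This is positive only for $j=n$.

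Thus $E_X$ is a quadratic polynomial in the indicator variables, except for an additional $-2/n$ when all centers are active. The increment of order $n+1$ equals $-2/n$. For large $n$ this violates (4) with $\lambda=\frac12$, although (a)–(c) hold with fixed constants and $\kappa\to0$.

## IV. Summary and conclusions

Under assumptions (a)–(d) and weak coupling between centers, the formal series of Fulde, Stoll and Kladko converge geometrically. The energy per center, local matrix elements of the wave operator and local expectation values are obtained to accuracy $\varepsilon$ from fragments with $O(\log(1/\varepsilon))$ centers, whatever the size of the solid. The proof allows strong correlations within the centers, a frozen SCF environment, charge transfer and the nonsummable Coulomb interaction.

The result has three limits. First, $c_0$ is far from optimal and deteriorates as the gap of a center closes, so the estimate is not uniform up to complete dissociation. Second, we bound the signed sum of each order and have not estimated the effect of a distance cutoff. Third, ab initio Hamiltonians such as that of diamond do not satisfy (d). The example above shows that a theorem for them must control the permanent polarization of the fragments.
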